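# Short proofs of the Mooij–Kappen box propagation bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Mooij and Kappen bound a marginal of a factor graph by propagating boxes of measures over a subtree. We prove their main theorem in three short paragraphs, using only conditioning and the distributive law. The graph is not enlarged and no auxiliary lemma is needed. We also give a short, complete proof of their second theorem, on self-avoiding walk trees, and of the corollaries for belief propagation. The proofs cover arbitrary finite domains, factors of any arity, and factors with zeros.

## 1. Introduction

### Previous results

Mooij and Kappen [1] give two algorithms that enclose a single-variable marginal of a factor graph.

**The subtree bound** [1, Theorem 10] is their main theorem, and is also the subject of the conference version [2]. It is proved in [1] by a sketch with four stages:

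1. Extend the subtree by cloning variables.
2. Apply a "basic lemma" [1, Lemma 7], which replaces arbitrary boundary measures by product measures. This rests on a lemma about normalization and convex combinations [1, Lemma 1].
3. Factorize the resulting set of measures over the extended tree.
4. Relax the result by inserting normalizations and bounding boxes.

**The self-avoiding walk bound** [1, Theorem 13] is also proved by a sketch. It uses a second lemma, a corollary of that lemma, and two graph replication operations applied recursively.

Both bounds have precursors. Draper and Hanks [3] propagate intervals in Bayesian networks and send vacuous messages over omitted arcs. They justify this by replacing a sum over the states of an omitted arc's source by a minimum and a maximum. They work out an example and omit the general induction. Ihler [4] proves a different bound on the self-avoiding walk tree for pairwise models, building on Weitz [5]. I know of no proofs of the two Mooij–Kappen theorems other than the authors' own.

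### What is new

The bounds are due to Mooij and Kappen. The contribution here is the proofs.

* **Main theorem (Section 3).** The algorithm already discards all information about any variable incident with an omitted edge. We can therefore freeze all such variables at no cost. What remains around the root is a tree inside the original graph, on which we follow one ordinary sum-product computation. This removes the cloning, the extended tree, both lemmas, and the factorization of sets of measures.
* **Self-avoiding walk theorem (Section 4).** One scale-invariant lemma and one induction replace the recursive replication of graphs. This also settles a normalization point that the original sketch passes over (Remark 2).
* **Hypotheses.** We assume only that the distribution exists. The connectedness and positivity assumptions of [1] are not used.

The tools are classical. Freezing variables to break cycles is Pearl's cutset conditioning [6], and averaging over boundary values underlies the bounds of [3] and [7]. Section 4 uses Weitz's telescoping product, applied to two states at a time as in [4], together with Forney's edge variables [8]. No result from these papers is assumed.

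## 2. The main theorem

Let $G$ be a finite factor graph, with variables $j,k,l,\dots$ and factors $J,K,\dots$. Write $\partial v$ for the set of neighbours of a node $v$. Variable $j$ takes values in a finite set $X_j$, and

$$
P(x)=\frac1Z\prod_J\psi_J(x_{\partial J}),\qquad \psi_J\ge 0,\quad Z>0 .
$$

All functions below are nonnegative. Products and partial sums of sets of functions are taken element by element, and an empty product is $\{1\}$. We use the following notation.

* $\Delta_j$ is the *simplex* of probability distributions on $X_j$.
* $[\ell,u]=\{f:\ell\le f\le u\}$ is a *box*, with the inequalities read pointwise.
* $\Box B$ is the smallest box containing a bounded set $B$.
* $\mathcal NB=\{f/\sum_x f(x): f\in B,\ f\neq0\}$ is the normalization of $B$.
* $\operatorname{cone}B=\{tf:t\ge0,\ f\in B\}\cup\{0\}$.

By definition, $\operatorname{cone}\Delta_j$ contains every function on $X_j$, and

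$$
\operatorname{cone}B\subseteq\operatorname{cone}\Box\mathcal NB,
\qquad
\mathcal N\operatorname{cone}B=\mathcal NB. \tag{1}
$$

Let $T$ be any subgraph of $G$ that is a tree, rooted at a variable $i$. Call an edge of $G$ *missing* if it is not in $T$. **Box propagation** sends sets of functions towards the root by the following rules. Neighbourhoods always refer to $G$.

**(a)** A message entering a node of $T$ along a missing edge $\{j,J\}$ is $\Delta_j$.

**(b)** A variable $j$ with parent $J$ sends $B_{j\to J}=\Delta_j$ if it receives a simplex. Otherwise it sends

$$
B_{j\to J}=\prod_{K\in\partial j\setminus J}B_{K\to j}.
$$

**(c)** A factor $J$ with parent $k$ sends

$$
B_{J\to k}=\Box\mathcal N\sum_{x_{\partial J\setminus k}}\psi_J\prod_{l\in\partial J\setminus k}B_{l\to J}.
$$

**(d)** The output is $B_i=\Delta_i$ if the root receives a simplex. Otherwise it is $B_i=\Box\mathcal N\prod_{K\in\partial i}B_{K\to i}$.

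**Theorem 1** ([1, Theorem 10]). *For every such subtree $T$, the marginal $P(x_i)$ belongs to $B_i$.*

## 3. Proof of Theorem 1

Let $W$ be the set of variables incident with a missing edge. If $i\in W$, then $B_i=\Delta_i$ and there is nothing to prove. Otherwise, $P(x_i)$ is an average of the conditional laws $P(x_i\mid x_W=w)$. Since $B_i$ is convex, it suffices to show that each of these lies in $B_i$. Fix $w$ with $P(x_W=w)>0$.

Every edge of $G-W$ belongs to $T$. So the component $H$ of $i$ in $G-W$ is a subtree of $T$, with the same root and the same parents. Sum out its non-root variables from the leaves upward. Explicitly, for each factor $J$ of $H$ and each $l\in\partial J\cap W$, let $m_{l\to J}$ be the point mass at $w_l$. Along the edges of $H$, directed towards the root, put

$$
m_{j\to J}=\prod_{K\in\partial j\setminus J}m_{K\to j},
\qquad
m_{J\to k}=\sum_{x_{\partial J\setminus k}}\psi_J\prod_{l\in\partial J\setminus k}m_{l\to J}. \tag{2}
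$$

The factors outside $H$ involve no variable of $H$, so the distributive law gives

$$
P(x_i\mid x_W=w)\ \propto\ \prod_{K\in\partial i}m_{K\to i}(x_i). \tag{3}
$$

We claim that each $m$ lies in the cone of the corresponding $B$. For a point mass $m_{l\to J}$ this holds because $B_{l\to J}=\Delta_l$: either $\{l,J\}$ is missing, or $l$ is a child of $J$ and receives a simplex along some other missing edge. The claim then passes up $H$ by induction. Indeed, scalars pull out of (2), and rules (b) and (c) apply (2) to sets and then at most enlarge the cone, by (1). Thus (3) places $P(x_i\mid x_W=w)$ in $\operatorname{cone}\prod_KB_{K\to i}$. Being normalized, it lies in $\mathcal N\prod_KB_{K\to i}\subseteq B_i$. ∎

## 4. The self-avoiding walk bound

### Statement

The nodes of the *self-avoiding walk tree* are the non-backtracking walks $\alpha=(\alpha_1,\dots,\alpha_n)$ in $G$ such that $\alpha_1=i$ and $\alpha_1,\dots,\alpha_{n-1}$ are distinct. The children of a walk are its one-step extensions of this kind. Call $\alpha$ *cyclic* if $\alpha_n$ repeats an earlier node. Cyclic walks are leaves.

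Give each edge $\{j,J\}$ the domain $X_j$. Each non-root walk $\alpha$ sends its parent a set $B_\alpha$ of functions on the domain of its last edge.

**(a′)** A cyclic walk sends the simplex.

**(b′)** Any other walk ending at a variable combines its children's messages by rule (b).

**(c′)** Any other walk ending with a step from a variable $k$ to a factor $J$ sends

$$
B_\alpha=\Box\mathcal N\sum_{x_{\partial J\setminus k}}\psi_J\cdot\Box\Big(\prod_{\beta\text{ child of }\alpha}B_\beta\Big).
$$

The output $B_i$ is formed by rule (d). Note the inner box in (c′), which is absent from (c).

**Theorem 2** ([1, Theorem 13]). *The marginal $P(x_i)$ belongs to this set $B_i$. The same holds if the tree is truncated at any non-root nodes, with those nodes sending simplices.*

### A lemma on slices

A *slice* of a function of several coordinates is obtained by fixing all coordinates but one.

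**Lemma 3.** *Let $h$ be a function on a product $Y_1\times\dots\times Y_d$ of finite sets. Suppose that, for each $r$, every slice of $h$ in direction $r$ lies in $\operatorname{cone}[\ell_r,u_r]$. Then $h\in\operatorname{cone}[L,U]$, where*

$$
L(y)=\prod_r\ell_r(y_r),\qquad U(y)=\prod_ru_r(y_r).
$$

*Proof.* Assume $h\ne0$. If $h(y)>0$, then every $u_r(y_r)$ is positive. So we can choose a point $a$ maximizing $h/U$ on the support of $h$. With $t=h(a)/U(a)>0$, we have $h\le tU$.

Given any point $b$, let $c^r=(b_1,\dots,b_r,a_{r+1},\dots,a_d)$. The points $c^{r-1}$ and $c^r$ lie on one slice in direction $r$. Hence for some $s\ge0$ we have $h(c^{r-1})\le s\,u_r(a_r)$ and $h(c^r)\ge s\,\ell_r(b_r)$, so

$$
h(c^r)\ \ge\ \frac{\ell_r(b_r)}{u_r(a_r)}\,h(c^{r-1}).
$$

Chaining these inequalities from $c^0=a$ to $c^d=b$ gives $h(b)\ge tL(b)$. ∎

### Proof of Theorem 2

Give each edge $e$ its own variable $y_e$. Attach to $i$ one extra edge $e_0$, with domain $X_i$ and no other end. To each node $v$ assign a function $f_v$ of the variables on its edges: $f_J=\psi_J$ at a factor, and at a variable node the indicator that all its edge variables agree. For a set $S$ of nodes, put

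$$
Z_S=\sum_{(y_e)\,:\ e\text{ has two ends in }S}\ \prod_{v\in S}f_v .
$$

This is a function of the variables on edges with exactly one end in $S$. When $S$ contains all nodes, $Z_S(y_{e_0})$ is proportional to the marginal of $x_i$.

Regard $e_0$ as the last edge of the root walk $(i)$, and define $B_{(i)}$ by (b′). Then $\mathcal NB_{(i)}\subseteq B_i$. By (1), the theorem follows from the case $\alpha=(i)$ of this claim.

> **Claim.** Let $\alpha$ be a non-cyclic walk with last node $v$ and last edge $e$. Let $S$ consist of all nodes of $G$ except those preceding $v$ on $\alpha$. Then every slice of $Z_S$ in direction $y_e$ lies in $\operatorname{cone}B_\alpha$.

We induct from the leaves upward. The claim is trivial when $B_\alpha$ is a simplex, which covers truncated nodes. Otherwise, fix all arguments of $Z_S$ except $y_e$, and call the resulting slice $g$.

Let $e_1,\dots,e_d$ be the other edges at $v$, with variables $y_1,\dots,y_d$. Let $\beta_1,\dots,\beta_d$ be the corresponding children of $\alpha$. The child $\beta_r$ is cyclic exactly when $e_r$ leaves $S$, and in that case $y_r$ has been fixed at some value $w_r$. Separating out the node $v$ gives

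$$
g(y_e)=\sum_{y_1,\dots,y_d}f_v(y_e,y_1,\dots,y_d)\,h(y_1,\dots,y_d),
\qquad
h=Z_{S\setminus v}\prod_{r:\ \beta_r\text{ cyclic}}\mathbf 1[y_r=w_r], \tag{4}
$$

where the remaining arguments of $Z_{S\setminus v}$ keep their fixed values.

Every slice of $h$ in direction $r$ lies in $\operatorname{cone}B_{\beta_r}$. This is trivial if $\beta_r$ is cyclic, and follows from the induction hypothesis otherwise. Writing $\Box B_{\beta_r}=[\ell_r,u_r]$, we get $h\in\operatorname{cone}[L,U]$ from Lemma 3. (If $d=0$, then $h$ is a constant and $L=U=1$.)

* **If $v$ is a factor,** the sets $B_{\beta_r}$ concern distinct variables and $[L,U]=\Box\prod_rB_{\beta_r}$. So (4), (c′) and (1) give $g\in\operatorname{cone}B_\alpha$.
* **If $v$ is a variable,** then (4) reads $g(a)=h(a,\dots,a)$. So $g$ lies in the cone of the box $[\prod_r\ell_r,\prod_ru_r]$ on $X_v$. The incoming messages are boxes, and a product of nonnegative intervals is the whole interval between the products of their endpoints. Hence this box is $\prod_rB_{\beta_r}=B_\alpha$.

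This proves the claim and the theorem. ∎

## 5. Belief propagation

Parallel belief propagation starts from arbitrary messages $m^{(0)}$ on all directed edges of $G$. It obtains $m^{(t)}$ by evaluating the right sides of (2) at $m^{(t-1)}$ and rescaling. The *belief* at time $t$ is the normalization of $\prod_{K\in\partial i}m^{(t)}_{K\to i}$, provided this product is nonzero.

**Corollary 4** ([1, Corollaries 11 and 16]). *In either theorem, $B_i$ contains the belief at every time $t$ at least the height of the tree. In particular, it contains the belief of every fixed point.*

*Proof.* Match each set-valued message entering a node at depth $r$ with the message $m^{(t-r)}$ on the same directed edge of $G$. These functions satisfy (2) along the tree, up to scalars. The induction in the last paragraph of Section 3 therefore puts each of them in the cone of its set. This is trivial at a simplex, and the inner box in (c′) only enlarges the set. Normalizing at the root finishes the proof. ∎

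## 6. Remarks

None of these remarks is needed for the arguments above.

**1. Zeros and evaluation.** Normalization must ignore the zero function even under the hypotheses of [1]. For example, an equality factor on two binary variables turns a simplex into the box $[0,1]^2$. Ignoring zero never makes a message empty: if $P(x^*)>0$, then by induction every message on $X_j$ contains a function that is positive at $x_j^*$.

As in [1], rule (c) can be evaluated on the vertices of the incoming sets. By multilinearity, each value of the sum in (c) is a nonnegative combination of its values at vertices. Its normalization is then a convex combination of the normalized nonzero vertex values, so the bounding box is the same.

**2. Normalization in Theorem 2.** Lemma 14 of [1] multiplies bounds on conditional probabilities, so it concerns boxes of the form $\Box\mathcal NB$. Rule (c′), however, receives the unnormalized products $B$ of rule (b′). These are not interchangeable, even up to scale. For $B=[(1,1,1),(2,1,1)]$, every member of $\operatorname{cone}B$ has equal second and third coordinates, whereas

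$$
\Box\mathcal NB=\big[(\tfrac13,\tfrac14,\tfrac14),(\tfrac12,\tfrac13,\tfrac13)\big]
$$

contains functions that do not. Lemma 3 is scale-invariant, so it applies to the algorithm exactly as stated.

**3. Why the two theorems have different proofs.** One might hope to obtain both from a version of Theorem 2 that uses the sharper rule (c) in place of (c′). That version is false.

Take three binary variables and two factors,

$$
\psi_I=\mathbf 1[x_i=x_j\oplus x_k],\qquad \psi_K=1+\mathbf 1[x_j=x_k].
$$

Then $P(x_i=0)=2/3$. In the self-avoiding walk tree, both children of $(i,I)$ send the box $[\frac13,\frac23]^2$. Rule (c) would give the upper bound

$$
\max_{p,q\in[1/3,\,2/3]}\big(pq+(1-p)(1-q)\big)=\tfrac59<\tfrac23 ,
$$

and rule (d) leaves this bound unchanged. Rule (c) is valid on a subtree because conditioning on $x_W$ makes the branches below a factor independent once that factor is removed.
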